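\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{{\mathbb S^n}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\C}[1]{\mathsf C_{\rm #1}}
\newcommand{\Ll}{\Lambda_{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The existence threshold for extremal functions]{The existence threshold for extremal functions in critical Caffarelli-Kohn-Nirenberg and logarithmic Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolbeault and Esteban showed that the critical Caffarelli-Kohn-Nirenberg interpolation inequality and the critical weighted logarithmic Hardy inequality have extremal functions when the exponent $a$ of the weight exceeds some threshold. They asked whether this threshold is finite and what happens there. We solve the logarithmic problem in every dimension $d\ge2$: the threshold, the optimal constant and all extremal functions are explicit. For the Caffarelli-Kohn-Nirenberg inequality the threshold always lies in $(-1/2,0)$. We identify it for $p$ close to $2$ and, if $d\ge11$, for $p$ close to $2^*$. Extremal functions exist at the threshold if $d\le4$ or if $p$ is in an explicit interval, but not in general.

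\medskip\noindent\emph{Keywords.} Caffarelli-Kohn-Nirenberg inequality; logarithmic Hardy inequality; extremal functions; second best constant; radial symmetry; non-existence. \emph{AMS classification:} 46E35; 26D10; 49J40; 58E35.
\end{abstract}
\maketitle

\section{Introduction}

We study two families of weighted interpolation inequalities at the critical value of the interpolation exponent, where optimizing sequences may concentrate. Constants always have their optimal values and functions are real valued. An \emph{extremal function} is a nontrivial function for which equality holds. Throughout, $d\ge2$ and
\[
a<a_c:=\tfrac{d-2}2,\qquad\Lambda:=(a_c-a)^2,\qquad n:=d-1,\qquad R:=n(n-1).
\]

\subsection{Caffarelli-Kohn-Nirenberg interpolation inequalities}

Let $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ if $d=2$. Let $p\in(2,2^*)$, $b=a-a_c+d/p$ and $\vartheta(p,d)=d(p-2)/(2p)$. For $\theta\in[\vartheta(p,d),1]$, it was proved in \cite{CKN} that
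\begin{equation}\label{CKN}
\big\||x|^{-b}u\big\|_p^2\le\C{CKN}\,\big\||x|^{-a}\nabla u\big\|_2^{2\theta}\,\big\||x|^{-a-1}u\big\|_2^{2(1-\theta)}
\end{equation}
on the completion $\mathcal D_a^{1,2}(\R^d)$ of $C_c^\infty(\R^d\setminus\{0\})$ for the norm $\||x|^{-a}\nabla u\|_2$. Extremal functions exist for every $a$ if $\theta>\vartheta(p,d)$, by \cite{CW,DE}. \emph{From now on $\theta=\vartheta(p,d)$.}

In this case $\C{CKN}\ge\C{GN}$, where $\C{GN}$ is the constant of the Gagliardo-Nirenberg inequality $\|u\|_p^2\le\C{GN}\|\nabla u\|_2^{2\theta}\|u\|_2^{2(1-\theta)}$ on $\R^d$. Dolbeault and Esteban \cite{DE} proved that \eqref{CKN} has an extremal function if $\C{CKN}>\C{GN}$, and that this holds for $a$ near $a_c$. They left open whether it holds for all $a$ and, if not, whether there is an extremal function at the threshold. Symmetry of the extremal functions is studied in \cite{DDFT,DETT,DEFT}. The numerical and formal computations of \cite{DE2,DE3} suggest a finite threshold and two scenarios, depending on $p$.

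Among radial functions the optimal constant is explicit and achieved \cite{DDFT}. It has the form $\C{CKN}^*(\Lambda)=\C{CKN}^*(1)\,\Lambda^{-n\theta/d}$.

\subsection{Weighted logarithmic Hardy inequalities}

For $\int_{\R^d}|x|^{-2(a+1)}u^2\,dx=1$, the inequality
\begin{equation}\label{WLH}
\int_{\R^d}\frac{u^2}{|x|^{2(a+1)}}\log\big(|x|^{2(a_c-a)}u^2\big)\,dx\le2\gamma\,\log\Big[\C{WLH}\int_{\R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx\Big]
\end{equation}
was established in \cite{DDFT} for $\gamma\ge d/4$, with $\gamma>1/2$ if $d=2$. It has extremal functions for every $a$ if $\gamma>d/4$, by \cite{DE}. \emph{From now on $\gamma=d/4$.}

Then $\C{WLH}\ge\C{LS}:=2/(\pi de)$, the constant of the Euclidean logarithmic Sobolev inequality. Let
\[
\Lambda_\star:=\tfrac12\,\pi\,n\,e\,|\Sn|^{-2/n},\qquad a_\star:=a_c-\sqrt{\Lambda_\star}\,.
\]
For $d\ge3$, existence was obtained in \cite{DE} when $a>a_\star$, and the optimal range was stated there as an open problem. For $a<a_\star$ no extremal function can be radial \cite{DETT}, but existence for all $a$ had not been excluded; see also \cite[Section 3.3]{ZZ}.

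\subsection{Main results}

Let $Q$ be the positive radial solution in $H^1(\R^d)$ of $-\Delta Q+Q=Q^{p-1}$, and
\[
Y_j:=\int_{\R^d}|x|^jQ^2\,dx,\qquad Z_j:=\int_{\R^d}|x|^jQ^p\,dx,\qquad\Ll:=\frac R6\Big(1+\frac{(p-2)\,Z_2}{p\,d\,Y_0}\Big).
\]

\begin{theorem}\label{T1}
Let $d\ge2$, $p\in(2,2^*)$ and $\theta=\vartheta(p,d)$. There is a number $\bar a\in(-1/2,0)$ with the following properties.
\begin{itemize}
\item[(i)] Inequality \eqref{CKN} has an extremal function if $a>\bar a$ and has none if $a<\bar a$. Moreover $\C{CKN}=\C{GN}$ if and only if $a\le\bar a$.
\item[(ii)] The number $\bar\Lambda:=(a_c-\bar a)^2$ satisfies
\[
\frac{(d-1)(d-2)}4\Big(1-\frac{2\,\theta}{3d-(d+2)\,\theta}\Big)\le\Ll\le\bar\Lambda\le\frac{(d-1)^2\,(p+2)}{8\,p}\,.
\]
\item[(iii)] If $\bar\Lambda>\Ll$, there is an extremal function for $a=\bar a$. This is the case if $d\le4$, and also if $\theta\le3/10$.
\end{itemize}
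\end{theorem}

In the logarithmic case the answer is complete. It includes the case $d=2$, $\gamma=1/2$, which was left out in \cite{DDFT,DE}.

\begin{theorem}\label{T2}
Let $d\ge2$ and $\gamma=d/4$. Then \eqref{WLH} holds with
\[
\C{WLH}=\C{LS}\,\max\big\{1,(\Lambda_\star/\Lambda)^{(d-1)/d}\big\}.
\]
There is an extremal function if and only if $a\ge a_\star$. In that case the extremal functions are the normalized multiples of $|x|^{a-a_c}\exp\big(-\frac\Lambda{d-1}(\log|x|-s_0)^2\big)$, $s_0\in\R$.
\end{theorem}

Our last result identifies $\bar a$ near both ends of the range of $p$. It shows that existence at the threshold depends on $p$.

\begin{theorem}\label{T3} Let $\theta=\vartheta(p,d)$.
\begin{itemize}
\item[(i)] For every $d\ge2$ there is $p_0>2$ such that, if $p\in(2,p_0)$, all extremal functions of \eqref{CKN} are radial and $\C{CKN}=\max\{\C{GN},\C{CKN}^*\}$. They exist if and only if $\Lambda\le\bar\Lambda=(\C{CKN}^*(1)/\C{GN})^{d/(n\theta)}$.
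\item[(ii)] For every $d\ge11$ there is $p_1<2^*$ such that, if $p\in(p_1,2^*)$, then $\bar\Lambda=\Ll$ and there is no extremal function for $a=\bar a$.
\end{itemize}
\end{theorem}

The numbers $\bar\Lambda$ and $\Lambda_\star$ are second best constants on a cylinder. For Gagliardo-Nirenberg inequalities on compact manifolds, such constants were shown to be finite by blow-up arguments \cite{Br}. The alternative in Theorem~\ref{T1}~(iii) is modelled on the one of \cite{DD} for Sobolev's inequality. Our explicit bounds come from testing the second variation with the coordinate functions of the sphere, a device used for instance in \cite{FL}. We also use the Bakry-Emery method \cite{BGL}, with a quartic remainder term in the spirit of \cite{DEKL}, and the local analysis of \cite{BE}. Curvature expansions related to those of Section~\ref{Sec:test} appear in \cite{DE,Ch}.

Section~\ref{Sec:prelim} contains the reduction to the cylinder and some preliminary facts. The three theorems are proved in Sections~\ref{Sec:T1}, \ref{Sec:T2} and \ref{Sec:T3}. Section~\ref{Sec:end} describes what remains open.

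\section{Observations and preliminary results}\label{Sec:prelim}

Let $s=\log|x|$, $\omega=x/|x|$ and $v(s,\omega)=|x|^{a_c-a}u(x)$. This identifies $\mathcal D_a^{1,2}(\R^d)$ with $H^1(\Cy)$, where $\Cy=\R\times\Sn$, and $\C{CKN}=\C{CKN}(\Lambda)$ is the supremum of
\[
\QQ_\Lambda[v]:=\frac{\|v\|_p^2}{(\|\nabla v\|_2^2+\Lambda\|v\|_2^2)^\theta\,\|v\|_2^{2(1-\theta)}}\,.
\]
With $\Ent v:=\int v^2\log v^2$ and $\|v\|_2=1$, inequality \eqref{WLH} becomes
\[
\Ent v\le\tfrac d2\log\big[\C{WLH}\,(\|\nabla v\|_2^2+\Lambda)\big].
\]
For a manifold $\mathcal M$ and $\tau>0$, let $\Phi_{\mathcal M}(\tau):=\sup\{\Ent v-\tau\|\nabla v\|_2^2:\|v\|_2=1\}$. By the Euclidean logarithmic Sobolev inequality, $\Phi_{\R^k}(\tau)=-\frac k2\log(\pi e^2\tau)$, and the maximizers are Gaussians \cite{Ca}. We set
\[
D(\tau):=\Phi_\Sn(\tau)+\tfrac n2\log(\pi e^2\tau).
\]

We shall use two compactness results.
\begin{itemize}
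\item[(A)] An optimizing sequence for $\QQ_\Lambda$ with $\|v_k\|_p=1$ which is bounded in $H^1(\Cy)$ converges, up to translations and a subsequence, to an extremal function \cite[Section 3.1]{DE}.
\item[(B)] Up to translations, dilations and multiples, nonnegative optimizing sequences for $\C{GN}$ converge to $Q$ in $H^1(\R^d)$ \cite{We,Li,Kw}. Those for Sobolev's inequality converge to $U:=(1+|x|^2)^{-a_c}$ in $\dot H^1(\R^d)$ \cite{Li}.
\end{itemize}

Let $(\phi,\sigma)$ be geodesic polar coordinates on $\Sn$ and let $r^n=n\int_0^\phi\sin^{n-1}t\,dt$. The map $(\phi,\sigma)\mapsto r\sigma\in\R^n$ preserves the measure, and its differential tends to an isometry as $\phi\to0$. We call it the \emph{equal area chart}.

\begin{lemma}\label{L:loc}
For every $\delta>0$ there is $B$, independent of $p$, such that
\[
\|v\|_p^2\le\C{GN}\big[(1+\delta)(\|\nabla v\|_2^2+B\|v\|_2^2)\big]^\theta\|v\|_2^{2(1-\theta)}\quad\forall\,v\in H^1(\Cy)
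\]
and $D(\tau)\le\frac n2\log(1+\delta)+B\tau$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Take smooth functions $\chi_i$ on $\Sn$, supported in small caps, with $\sum\chi_i^2=1$. Then $\sum\|\nabla(\chi_iv)\|_2^2\le\|\nabla v\|_2^2+B\|v\|_2^2$ and $\|v\|_p^2\le\sum\|\chi_iv\|_p^2$. Apply the Euclidean inequality to each $\chi_iv$ in an equal area chart, and sum with H\"older's inequality. The second estimate follows in the same way from the convexity inequality $\Ent v\le\sum m_i\Ent(\chi_iv/\sqrt{m_i})$, where $m_i=\|\chi_iv\|_2^2$.
\end{proof}

The function $\C{CKN}(\Lambda)$ is continuous and nonincreasing, and $\C{CKN}^*(\Lambda)\to\infty$ as $\Lambda\to0$. Hence
\[
\bar\Lambda:=\sup\{\Lambda:\C{CKN}(\Lambda)>\C{GN}\}\in(0,\infty].
\]
If $\Lambda<\bar\Lambda$, Lemma~\ref{L:loc} bounds $\|\nabla v\|_2/\|v\|_2$ along optimizing sequences, and (A) gives an extremal function. If $\Lambda>\bar\Lambda$, an extremal function $v$ would satisfy $\QQ_{\Lambda'}[v]>\C{GN}$ for $\Lambda'\in(\bar\Lambda,\Lambda)$, which is impossible. These two facts are already in \cite{DE}.

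Next we record some identities for $Q$. Pohozaev's identity gives $\|\nabla Q\|_2^2=\theta Z_0$ and $Y_0=(1-\theta)Z_0$. Let $X_2=\int|x|^2|\nabla Q|^2$. The multipliers $|x|^2Q$ and $|x|^2\,x\cdot\nabla Q$ give
\[
X_2+Y_2-Z_2=d\,Y_0,\qquad\tfrac{d-4}2X_2+\tfrac{d+2}2Y_2=\tfrac{d+2}pZ_2 .
\]
Put $\xi:=\theta Z_2/(d^2Y_0)$, so that $\Ll=\frac R6(1+2\xi)$. Eliminating $X_2$, we get
\begin{equation}\label{Y2}
\frac{\theta\,Y_2}{d^2\,Y_0}=\alpha_0\,\xi-\beta_0,\qquad\alpha_0:=1-\frac{(d+2)\,\theta}{3d},\quad\beta_0:=\frac{(d-4)\,\theta}{6d},
\end{equation}
and therefore
\begin{equation}\label{Lloc}
\Ll-a_c^2=\frac{d-2}{2d}\Big(\frac{Y_2}{Y_0}-\frac{Z_2}{Z_0}\Big).
\end{equation}
Heisenberg's inequality $\|\nabla Q\|_2^2\,Y_2\ge d^2Y_0^2/4$ reads $\alpha_0\xi-\beta_0\ge(1-\theta)/4$, that is,
\begin{equation}\label{xi}
\xi\ge\xi_0:=\frac14\Big(1-\frac{6\,\theta}{3d-(d+2)\,\theta}\Big).
\end{equation}
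This is the first inequality in Theorem~\ref{T1}~(ii). As $\theta<1$, it gives $\Ll>a_c^2$ if $d\ge3$.

\section{Proof of Theorem \ref{T1}}\label{Sec:T1}

\subsection{A priori estimates for extremal functions}

Let $v\ge0$ be an extremal function for $\QQ_\Lambda$, and set
\[
T:=\frac{\|\nabla v\|_2^2}{\|v\|_2^2}+\Lambda,\qquad\mu:=\Lambda+\frac{1-\theta}\theta\,T,\qquad\ell:=\frac{(p-2)\,T}\theta=\frac{2\,p\,T}d\,.
\]
By Young's inequality, $T^{1-\theta}\|f\|_p^2/\QQ_\Lambda[f]\le\theta\,(\|\nabla f\|_2^2+\mu\|f\|_2^2)$ for all $f$, with equality for $f=v$. Hence $v$ minimizes $(\|\nabla f\|_2^2+\mu\|f\|_2^2)/\|f\|_p^2$. After multiplication by a constant, $v$ is a smooth positive solution in $H^2(\Cy)$ of
\begin{equation}\label{EL}
-\Delta v+\mu\,v=v^{p-1}.
\end{equation}
Write $M=\int v^2$ and $P=\int v^p$, so that $P/M=T/\theta$. Let $\av\cdot_2$ and $\av\cdot_p$ be the averages with respect to $v^2/M$ and $v^p/P$. We need three relations.

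First, the second variation in the direction $v\,(h-\av h_p)$ gives, for $h\in C^\infty(\Sn)$,
\begin{equation}\label{SV}
\av{|\nabla h|^2}_2\ge\ell\,\Var_p(h).
\end{equation}
Second, dilations in $s$ give $\|\partial_sv\|_2^2=\frac{p-2}{2p}P$. Since $\|\nabla v\|_2^2+\Lambda M=\theta P$, we get
\begin{equation}\label{Lam}
\Lambda=\frac{n\,\ell}{2p}-\frac{\|\nabla_\omega v\|_2^2}M\,.
\end{equation}
Third, let $X$ be a smooth vector field on $\Sn$. Multiplying \eqref{EL} by $X\cdot\nabla_\omega v+\frac12v\dv X$ yields
\begin{equation}\label{Poh}
\frac1M\int\nabla X(\nabla_\omega v,\nabla_\omega v)=\frac\ell{2p}\,\av{\dv X}_p+\frac14\,\av{\Delta\dv X}_2 .
\end{equation}

Write $\av\omega_p=m\,\mathsf e$ with $\mathsf e\in\Sn$ and $m\in[0,1)$, and let $z=\mathsf e\cdot\omega$. Then $|\nabla z|^2=1-z^2$ and $\nabla^2z=-z\,g$, where $g$ is the metric. Summing \eqref{SV} over the coordinates $h=\omega_j$ gives
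\begin{equation}\label{bary}
\ell\,(1-m^2)\le n .
\end{equation}

\begin{lemma}\label{L:upper}
If $\QQ_\Lambda$ has an extremal function, then $\Lambda<n^2(p+2)/(8p)$.
\end{lemma}

\begin{proof}
Let $t=2m/(1+m^2)<1$. Expanding $\int(1-tz)\big|\nabla_\omega v-\frac{n\,t\,v\,\nabla z}{4\,(1-tz)}\big|^2\ge0$, we find
\[
\frac1M\int(1-tz)\,|\nabla_\omega v|^2\ge\frac{n^2}4\,t\,\av z_2-\frac{n^2}{16}\Big\langle\frac{t^2(1-z^2)}{1-tz}\Big\rangle_2\ge\frac{n^2}4\Big(t\,\av z_2-\frac{m^2}{1+m^2}\Big).
\]
The last step uses $1+m^2-2mz\ge1-z^2$. With $X=-\nabla z$, \eqref{Poh} reads
\[
\frac1M\int z\,|\nabla_\omega v|^2=\frac{n\,\ell\,m}{2p}-\frac{n^2}4\av z_2 .
\]
Add $t$ times this identity to the previous inequality. By \eqref{Lam} and \eqref{bary},
\[
\Lambda\le\frac{n\,\ell}{2p}\,\frac{1-m^2}{1+m^2}+\frac{n^2}4\,\frac{m^2}{1+m^2}\le\frac{n^2}4\,\frac{2/p+m^2}{1+m^2}<\frac{n^2}8\Big(1+\frac2p\Big).\qedhere
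\]
\end{proof}

The next estimate is more precise when $\ell$ is large.

\begin{lemma}\label{L:conc}
Let $y=1-z$. There is a constant $C$, depending only on $d$ and on an upper bound for $p/(1-\theta)$, such that
\[
\ell\av y_p\le\frac n{1+m},\qquad\ell\av y_2+\ell^2\av{y^2}_p\le C,\qquad\Lambda\le\frac R6+\frac{n-1}{3p}\,\ell\av y_p+\frac C\ell\,.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{bary}. Testing \eqref{EL} with $yv$ gives $\mu\int yv^2\le\int yv^p+\frac n2M$. Since $\mu M\ge(1-\theta)P$, we get $(1-\theta)\av y_2\le np/(2\ell)$. By \eqref{SV}, $\av{y^2}_p\le\av y_p^2+2\av y_2/\ell$. This proves the second bound.

Now take $X=-\frac13(4-z)\nabla z$. The eigenvalues of $\nabla X$ are $\frac13z(4-z)$ and $1-\frac23y^2$, so that $\nabla X\le g$. Moreover
\[
n-\dv X=\tfrac13\big(2(n-1)\,y+(n+1)\,y^2\big),\qquad-\tfrac14\Delta\dv X=\tfrac R6+O(y).
\]
By \eqref{Lam} and \eqref{Poh}, $\Lambda\le\frac\ell{2p}\av{n-\dv X}_p-\frac14\av{\Delta\dv X}_2$, and the last bound follows.
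\end{proof}

\subsection{Concentrating test functions}\label{Sec:test}

\begin{lemma}\label{L:test}
We have $\bar\Lambda\ge\Ll$, with strict inequality if $d\le4$ or $\theta\le3/10$.
\end{lemma}

\begin{proof}
If $d=2$, then $\Ll=0<\bar\Lambda$. Let $d\ge3$. By scaling, we may work on $\R\times\mathbb S^n_K$, where the sphere has small curvature $K$, with $K\Lambda$ in place of $\Lambda$. In normal coordinates $x'\in\R^n$, with $r=|x'|$, the volume density is $j=(\sin(\sqrt Kr)/(\sqrt Kr))^{n-1}$.

Take $v=j^{-1/2}u$, where $u$ is $Q(s,x')$ multiplied by a cut-off function of $\sqrt Kr$. The errors due to the cut-off are exponentially small. We have
\[
\int v^2=\int_{\R^d}u^2,\qquad\int v^p=\int_{\R^d}j^{1-p/2}u^p,\qquad\int|\nabla v|^2=\int_{\R^d}\big(|\nabla u|^2+Vu^2\big),
\]
where $V=j^{-1/2}\Delta j^{1/2}$. On the support of $u$,
\begin{align*}
V&=-\tfrac16RK+\tfrac1{60}(n-1)(n-3)K^2r^2+O(K^3r^4),\\
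-\log j&\ge(n-1)\big(\tfrac16Kr^2+\tfrac1{180}K^2r^4\big).
\end{align*}
The spherical means of $r^2$ and $r^4$ are $\frac nd|x|^2$ and $\frac{n(n+2)}{d(d+2)}|x|^4$. Using Jensen's inequality for $\int v^p$, we obtain
\begin{multline*}
\log\frac{\C{GN}}{\QQ_\Lambda[v]}\le\theta\log\Big(1+\frac{K(\Lambda-R/6)\,Y_0}{\theta Z_0}+\frac{K^2R\,(d-4)\,Y_2}{60\,d\,\theta Z_0}\Big)\\
-\frac{\theta R}{d^2Z_0}\Big(\frac{KZ_2}3+\frac{(d+1)K^2Z_4}{90\,(d+2)}\Big)+O(K^3).
\end{multline*}
The coefficient of $K$ is $(1-\theta)(\Lambda-\Ll)$, which proves that $\bar\Lambda\ge\Ll$. For $\Lambda=\Ll$, the coefficient of $K^2$ is $R\,\Sigma/(dZ_0)$, with
\[
\Sigma=\frac{d-4}{60}\,Y_2-\frac{\theta R\,Z_2^2}{18\,d^3Z_0}-\frac{\theta\,(d+1)\,Z_4}{90\,d\,(d+2)}\,.
\]
If $\Sigma<0$, then $\C{CKN}(\Ll)>\C{GN}$, so that $\bar\Lambda>\Ll$. This settles $d=3$ and $d=4$.

Let $d\ge5$ and $\theta\le3/10$. From $Z_4\ge Z_2^2/Z_0$, $R>d(d-3)$, $d(d+1)>(d-1)(d+2)$ and \eqref{Y2}, we get
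\[
\frac{\theta\,\Sigma}{d^2Y_0}<\frac{d-4}{60}\,(\alpha_0\xi-\beta_0)-\frac{3d-8}{45}\,(1-\theta)\,\xi^2 .
\]
Since $\alpha_0\xi_0-\beta_0=(1-\theta)/4\ge\beta_0$, the function $(\alpha_0\xi-\beta_0)/\xi^2$ decreases on $[\xi_0,\infty)$. It is therefore enough to have $16\,\xi_0^2\ge1-4/(3d-8)$. By \eqref{xi}, $16\,\xi_0^2\ge1-12\,\theta/(3d-(d+2)\theta)$. So it is enough that $(10d-22)\,\theta\le3d$, which holds.
\end{proof}

\subsection{Compactness at the threshold}

\begin{lemma}\label{L:end}
If $\bar\Lambda>\Ll$, then $\QQ_{\bar\Lambda}$ has an extremal function.
\end{lemma}

\begin{proof}
Let $v_k\ge0$ be extremal for $\Lambda_k\uparrow\bar\Lambda$. If $T_k$ is bounded along a subsequence, we conclude by (A). Assume that $T_k\to\infty$. Then
\[
\ell_k\to\infty,\qquad\frac{\ell_k}{\mu_k}\to\frac{p-2}{1-\theta},\qquad\frac{\|\nabla v_k\|_2^2}{\mu_k\|v_k\|_2^2}\to\frac\theta{1-\theta}=\frac{\|\nabla Q\|_2^2}{\|Q\|_2^2}\,.
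\]
Cut off $v_k$ outside a cap centered at $\mathsf e_k$ of radius $\delta_k\to0$, with $\delta_k^2\ell_k\to\infty$. By Lemma~\ref{L:conc}, this changes $\|v_k\|_2$ and $\|v_k\|_p$ by factors $1+o(1)$, and increases $\|\nabla v_k\|_2$ at most by such a factor. In the equal area chart we thus get an optimizing sequence for $\C{GN}$. By (B), once dilated by $\sqrt{\mu_k}$, normalized and translated, it converges to $Q$.

Consider the random vector $W_k=\sqrt{\mu_k}\,(\omega-z\,\mathsf e_k)\in\R^n$ under the probability $v_k^p/P_k$. It has mean zero and, by Lemma~\ref{L:conc}, bounded fourth moments. Up to translations, it converges in law to the $x'$-marginal of $Q^p/Z_0$. The translations are bounded by tightness, and they tend to $0$ because the means vanish. Since $|W_k|^2=\mu_k\,y\,(2-y)$ and $\mu_k^2\av{y^2}_p$ is bounded, we get $\mu_k\av y_p\to nZ_2/(2dZ_0)$. Lemma~\ref{L:conc} now gives
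\[
\bar\Lambda\le\frac R6+\frac{n-1}{3p}\,\frac{p-2}{1-\theta}\,\frac{n\,Z_2}{2\,d\,Z_0}=\Ll,
\]
a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T1}.} Lemma~\ref{L:upper} gives $\bar\Lambda\le n^2(p+2)/(8p)<n^2/4$, that is, $\bar a>-1/2$. Lemma~\ref{L:test} and \eqref{xi} give $\bar\Lambda>a_c^2$, that is, $\bar a<0$. The other statements follow from Section~\ref{Sec:prelim} and Lemmas~\ref{L:test} and~\ref{L:end}.\qed

\section{Proof of Theorem \ref{T2}}\label{Sec:T2}

By the logarithmic Sobolev inequality on $\Sn$ (see \cite[Section 5.7]{BGL}), constants achieve $\Phi_\Sn(\tau)$ if $\tau\ge2/n$, and they are the only maximizers if $\tau>2/n$. Hence
\begin{equation}\label{D0}
D(\tau)=\tfrac n2\log\big(2\,e\,\Lambda_\star\tau/n\big)\le\Lambda_\star\tau\qquad\forall\,\tau\ge2/n,
\end{equation}
with equality only at $\tau_\star:=n/(2\Lambda_\star)$. The heart of the proof is the following estimate in the remaining range.

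\begin{proposition}\label{P:key}
For every $n\ge1$ and $\tau\in(0,2/n]$, we have $D(\tau)<\Lambda_\star\tau$.
\end{proposition}

We first locate $\Lambda_\star$. By Binet's formula, $\Gamma(t+\frac12)=\sqrt{2\pi}\,t^te^{-t-\sigma}$ with
\[
\sigma=\int_0^\infty\Big(\frac1u-\frac1{2\sinh(u/2)}\Big)\frac{e^{-tu}}u\,du\in\Big(0,\frac1{24\,t}\Big).
\]
Hence $4\Lambda_\star=n^2e^{-\delta}$ with $\frac{\log2}n<\delta<\frac{\log2}n+\frac1{6n^2}$. In particular $\tau_\star>2/n$. If $n\ge2$, then $\delta<0.39$, so that $n(1-e^{-\delta})\le n(\delta-0.43\,\delta^2)<\log2$. Writing $4\Lambda_\star=R+n\beta_\star$, we conclude that
\begin{equation}\label{beta}
\beta_\star>1-\log2>\tfrac3{10}\ \text{ if }n\ge2,\qquad\beta_\star=\tfrac e{2\pi}>\tfrac25\ \text{ if }n=1 .
\end{equation}

For every $\tau$, $\Phi_\Sn(\tau)$ is achieved, and nonnegative maximizers are smooth and positive \cite{Ro}. By rearrangement, there is a \emph{zonal} maximizer, that is, one which depends only on the polar angle $\phi$. In this section $\av\cdot$ is the average with respect to $v^2$, where $\|v\|_2=1$, and $I:=4\|\nabla v\|_2^2$.

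\subsection{An estimate for concentrated functions}

\begin{lemma}\label{L:D}
For all $\tau>0$, $D(\tau)\le\frac14R\,\tau+\frac1{16}n^2\tau^2$.
\end{lemma}

\begin{proof}
Let $v>0$ be a maximizer and $\ell=2/\tau$. The second variation gives $\av{|\nabla h|^2}\ge\ell\Var(h)$ for all smooth $h$. Write $\av\omega=m\,\mathsf e$, $z=\mathsf e\cdot\omega$ and $S=\av{1-z^2}$.

Summing over the $n$ coordinates orthogonal to $\mathsf e$ gives $n-S\ge\ell S$. The choice $h=z$ gives $S\ge\ell\,(1-S-m^2)$. Finally, $nm=\int\nabla z\cdot\nabla(v^2)$, so that $n^2m^2\le IS$. Therefore
\[
I\ge n^2\Big(\frac1S-1-\frac1\ell\Big)\ge n\,\ell-R-\frac{n^2}\ell\,.
\]
The function $\Phi_\Sn$ is convex, and its derivative is $-I/4$ wherever it exists. Hence $D'=(n\ell-I)/4\le R/4+n^2\tau/8$ almost everywhere. We conclude by integration, since $\limsup_{\tau\to0}D(\tau)\le0$ by Lemma~\ref{L:loc}.
\end{proof}

\subsection{An estimate for spread out functions}

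\begin{lemma}\label{L:flow}
Let $c=\frac1n-\frac1{4n^2}$. If $v$ is smooth, positive and zonal, with $\|v\|_2=1$, then
\[
\Ent v+\log|\Sn|\le\frac n2\int_0^I\frac{dt}{n\,(n-\frac14)+(1-c)\,t}\,.
\]
\end{lemma}

\begin{proof}
Write $v^2=e^{-w}$ and define the smooth functions
\[
W=(w')^2,\qquad b=w'\cot\phi,\qquad\alpha=w''-b,\qquad\Theta=\Delta w=nb+\alpha .
\]
Then $n\,|\nabla^2w|^2=\Theta^2+(n-1)\,\alpha^2$. We apply $\av{\dv X}=\av{X\cdot\nabla w}$ to $X=\nabla w$, $W\nabla w$ and $b\nabla w$, and use $b'w'=b\alpha-W$. This gives $\av\Theta=\av W=I$ and
\begin{align*}
E_1&:=n\av{W^2}-(n+2)\av{\Theta W}-2(n-1)\av{\alpha W}=0,\\
E_2&:=\av{\Theta^2}-\av{\Theta W}-\av{\alpha^2}+\av{\alpha W}-nI=0 .
\end{align*}
Let $\Gamma=\av{|\nabla^2w|^2}$. Adding $\frac1{4n}E_1-\frac34E_2$ to $n\Gamma-I^2$, we find
\begin{multline*}
n\Gamma-I^2=\frac{3n}4\,I-\frac{I^2}{2n}+\frac14\Var\Big(\Theta+\frac{n-1}n\,W\Big)+\frac{2n-1}{4n^2}\Var(W)\\
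+\Big\langle\frac{4n-1}4\,\alpha^2-\frac{5n-2}{4n}\,\alpha W\Big\rangle .
\end{multline*}
Since $(5n-2)^2\le4(2n-1)(4n-1)$, the last term is at least
\[
-\frac{2n-1}{4n^2}\av{W^2}=-\frac{2n-1}{4n^2}\big(\Var(W)+I^2\big).
\]
Hence $n\Gamma\ge\frac34nI+(1-c)\,I^2$.

Now let $v^2$ evolve by the heat equation, which preserves our assumptions. The relative entropy $H=\Ent v+\log|\Sn|$ satisfies $\dot H=-I$, and Bochner's formula gives
\[
\dot I=-2\,\big(\Gamma+(n-1)I\big)\le-\tfrac2n\,I\,\big(n(n-\tfrac14)+(1-c)\,I\big).
\]
Both $H$ and $I$ tend to $0$ for large times. The result follows by integration.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Suppose that $\Lambda_1:=\sup_{0<\tau\le2/n}D(\tau)/\tau\ge\Lambda_\star$. Write $4\Lambda_1=R+n\beta$, so that $\beta\ge\beta_\star$. By Lemma~\ref{L:D}, \eqref{D0} and \eqref{beta}, the supremum is achieved at some $\tau\in(0,2/n)$, and
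\[
\beta\le n\tau/4<1/2 .
\]
Let $v$ be a positive zonal maximizer for $\Phi_\Sn(\tau)$. The function
\[
\sigma\mapsto\Ent v-\sigma I/4+\tfrac n2\log(\pi e^2\sigma)-\Lambda_1\sigma
\]
is nonpositive on $(0,2/n]$ and vanishes at $\tau$. Hence $I+4\Lambda_1=2n/\tau$ and $\Ent v=-\frac n2\log(\pi e\tau)$. It follows that
\begin{equation}\label{Imax}
0<\frac I{n^2}\le\frac1{2\beta}-1+\frac{1-\beta}n
\end{equation}
and
\[
\Ent v+\log|\Sn|=\frac n2\log\frac{I+4\Lambda_1}{4\Lambda_\star}\ge\frac n2\int_0^I\frac{dt}{4\Lambda_1+t}\,.
\]
Comparing with Lemma~\ref{L:flow}, we get
\[
\int_0^I\frac{n\,(\frac34-\beta)-c\,t}{(4\Lambda_1+t)\,\big(n(n-\frac14)+(1-c)\,t\big)}\,dt\le0 .
\]
The numerator decreases, and the denominator is positive and increases. By Chebyshev's integral inequality, the mean of the numerator is nonpositive: $n(\frac34-\beta)\le cI/2$. With \eqref{Imax}, this yields
\[
f(\beta):=\frac32-2\beta-\Big(1-\frac1{4n}\Big)\Big(\frac1{2\beta}-1+\frac{1-\beta}n\Big)\le0 .
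\]
But $f$ is concave and $f(\frac12)>0$. If $n=1$, then $f(\frac25)=\frac1{16}$. If $n\ge2$, then $f(\frac3{10})\ge\frac9{10}-\frac78\cdot\frac{61}{60}>0$. By \eqref{beta}, $f(\beta)>0$ in all cases, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T2}.} Let $v\in H^1(\Cy)$ with $\|v\|_2=1$, and let $f(\omega)=\|v(\cdot,\omega)\|_{L^2(\R)}$. Then $\|\nabla f\|_2\le\|\nabla_\omega v\|_2$ and
\begin{equation}\label{tens}
\Ent v=\Ent f+\int_\Sn f^2\Ent\frac{v(\cdot,\omega)}{f(\omega)}\le\Phi_\Sn(\tau)+\Phi_\R(\tau)+\tau\big(\|\nabla f\|_2^2+\|\partial_sv\|_2^2\big).
\end{equation}
Product functions show that $\Phi_\Cy=\Phi_\Sn+\Phi_\R=D-\frac d2\log(\pi e^2\tau)$. Since $\frac d2\log T=\min_\tau[\tau T-\frac d2\log(2e\tau/d)]$, we obtain
\begin{equation}\label{dual}
\frac d2\log\frac{\C{WLH}}{\C{LS}}=\sup_{\tau>0}\big(D(\tau)-\Lambda\tau\big).
\end{equation}
Moreover, $v$ is extremal if and only if it achieves $\Phi_\Cy(\tau)$ for some $\tau$ which achieves this supremum.

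The supremum is nonnegative, because $\C{WLH}\ge\C{LS}$. For $\tau\le2/n$ and any $\Lambda\ge0$, Proposition~\ref{P:key} gives
\begin{equation}\label{nomax}
D(\tau)-\Lambda\tau<(\Lambda_\star-\Lambda)\,\tau\le\max\{0,D(\tau_\star)-\Lambda\tau_\star\}\le\sup_{\sigma>0}\big(D(\sigma)-\Lambda\sigma\big).
\end{equation}
If $\Lambda>\Lambda_\star$, then $D(\tau)<\Lambda\tau$ for all $\tau$. The supremum is $0$ and it is not achieved.

If $\Lambda\le\Lambda_\star$, then by \eqref{D0} and \eqref{nomax} the supremum is $\frac n2\log(\Lambda_\star/\Lambda)$, and it is achieved only at $\tau=n/(2\Lambda)>2/n$. For this $\tau$, equality in \eqref{tens} forces $f$ to be constant, and a maximizer must have $\|\nabla_\omega v\|_2=\|\nabla f\|_2=0$. So the extremal functions are the one-dimensional Gaussians $v^2=\mathrm{const}\cdot e^{-(s-s_0)^2/\tau}$.\qed

\section{Proof of Theorem \ref{T3}}\label{Sec:T3}

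\subsection{Exponents close to $2$}

For $\|v\|_2=1$, Jensen's inequality gives
\[
\Ent v\le h_p[v]:=\tfrac2{p-2}\log\int|v|^p=\tfrac d{2\theta}\log\|v\|_p^2 .
\]
Hence $\C{CKN}^{1/\theta}\ge\C{WLH}$ and $\C{GN}^{1/\theta}\ge\C{LS}$. We need an asymptotic converse.

\begin{lemma}\label{L:lim}
Let $\mathcal M=\Cy$ or $\R^d$, and let $p_k\downarrow2$. Assume that $v_k\ge0$, $\|v_k\|_2=1$, $\|\nabla v_k\|_2^2\to t<\infty$, and that $h_{p_k}[v_k]$ is bounded from below. Then $\limsup h_{p_k}[v_k]\le\Phi_{\mathcal M}(\tau)+\tau t$ for all $\tau>0$.
\end{lemma}

\begin{proof}
We drop the index $k$, fix $q\in(2,2^*)$ and set $w=\min\{v,v^{p/2}\}$. Then $|\nabla w|\le\frac p2|\nabla v|$. On $\{v\le1\}$ we have $v^p\log v^2=\frac2pw^2\log w^2$. On $\{v>1\}$ the two sides differ by $O((p-2)v^q)$. Hence
\[
h_p[v]\le\frac2{p-2}\int(v^p-v^2)\le\int v^p\log v^2\le\frac2p\Ent w+o(1).
\]
Also $1\ge\|w\|_2^2\ge\int v^p-o(1)\ge1-o(1)$, by the lower bound on $h_p[v]$. It remains to apply the definition of $\Phi_{\mathcal M}$ to $w/\|w\|_2$.
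\end{proof}

Apply the lemma to optimizers of $\C{GN}$ scaled so that $t=1$, with $\tau=d/2$. This shows that $\C{GN}^{1/\theta}\to\C{LS}$ as $p\to2$.

\medskip\noindent\emph{Proof of Theorem~\ref{T3}~(i).} Suppose that there are non-radial extremal functions $v_k$ for some $p_k\to2$ and $\Lambda_k$. We may take $v_k>0$ with $\|v_k\|_2=1$. By Lemma~\ref{L:upper}, we may assume that $\Lambda_k\to\Lambda\ge0$. By the rigidity theorem of \cite{DEL}, positive $H^1$ solutions of \eqref{EL} do not depend on $\omega$ if $\mu\le4n/(p^2-4)$. Hence $\ell_k\ge(p_k-2)\,\mu_k>4n/(p_k+2)$. Up to a subsequence, there are two cases.

Assume first that $\ell_k\to\infty$. Then $m_k\to1$ by \eqref{bary}, and Lemma~\ref{L:conc} gives $\Lambda\le R/4<\Lambda_\star$. By Theorem~\ref{T2}, $\liminf\C{CKN}^{1/\theta}>\C{LS}$. On the other hand $\|\nabla v_k\|_2\to\infty$, so that Lemma~\ref{L:loc} gives $\limsup\C{CKN}^{1/\theta}\le\lim\C{GN}^{1/\theta}=\C{LS}$. This is a contradiction.

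Assume next that $T_k\to T<\infty$. Then $\tau:=d/(2T)=\lim p_k/\ell_k\le2/n$. We have
\[
h_{p_k}[v_k]=\tfrac d2\log\big(\C{CKN}^{1/\theta}\,T_k\big)\ge\tfrac d2\log\big(\C{WLH}(\Lambda_k)\,T_k\big).
\]
By Lemma~\ref{L:lim}, the upper limit of the left-hand side is at most
\[
\Phi_\Cy(\tau)+\tau\,(T-\Lambda)=D(\tau)-\Lambda\tau+\tfrac d2\log(\C{LS}\,T).
\]
In view of \eqref{dual}, $\tau$ maximizes $D(\sigma)-\Lambda\sigma$. This contradicts \eqref{nomax}.

So all extremal functions are radial if $p$ is close to $2$. Then $\C{CKN}=\C{CKN}^*$ for $\Lambda<\bar\Lambda$, and also for $\Lambda=\bar\Lambda$ by continuity. Since $\C{CKN}^*$ is achieved and decreasing in $\Lambda$, the result follows.\qed

\subsection{Exponents close to $2^*$}

Let $d\ge11$ and $\varepsilon=1-\theta$. We prove that, for $\varepsilon$ small,
\begin{equation}\label{claim}
\QQ_{\Ll}[v]<\C{GN}\qquad\forall\,v\in H^1(\Cy)\setminus\{0\}.
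\end{equation}
Together with $\bar\Lambda\ge\Ll$, this gives Theorem~\ref{T3}~(ii). Suppose that \eqref{claim} fails along a sequence $\varepsilon\to0$. We pass to subsequences freely. The letters $c$ and $C$ denote positive constants independent of $\varepsilon$.

\medskip\noindent\emph{Step 1: the Euclidean optimizer.} In this subsection, $Q$ denotes a dilated multiple of the ground state. We claim that it can be chosen so that
\begin{equation}\label{decay}
Q\to U\ \text{ in }\dot H^1(\R^d),\qquad Q(x)\le C\,|x|^{9/4-d}\ \text{ for }|x|\ge1/4 .
\end{equation}
First impose $\|\nabla Q\|_2=\|\nabla U\|_2$ and $\|Q\|_2=\|U\|_2$. Then $\|Q\|_p\ge\|U\|_p$ and $\|Q\|_{2^*}\le\|U\|_{2^*}$. By H\"older's inequality, $Q$ is an optimizing sequence for Sobolev's inequality.

Fix $q\in(2,2^*)$. We have $\|Q\|_p\le\|Q\|_q^t\,\|U\|_{2^*}^{1-t}$ with $t$ proportional to $\varepsilon$, while $\|U\|_p\ge e^{-C\varepsilon}\|U\|_{2^*}$. Hence $\|Q\|_q\ge c$. By compactness of the radial embedding of $H^1$ into $L^q$, the weak limit of $Q$ is not zero. By (B), $Q\to U$ after a fixed dilation.

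Since $Q$ is radially decreasing and bounded in $L^2$, we have $Q\le C|x|^{-d/2}$. Its equation then gives $-\Delta Q\le CQ^{p-1}\le C|x|^{-2-c}\,Q$ for $|x|\ge1$. Outside a fixed large ball, $|x|^{9/4-d}$ is a supersolution, and the comparison principle holds by Hardy's inequality. This proves \eqref{decay}.

From now on $\av\cdot_2$ and $\av\cdot_p$ are the averages with respect to $Q^2$ and $Q^p$. As $d\ge11$, their moments of order at most $6$ converge to those of $U^2$ and $U^{2^*}$.

\medskip\noindent\emph{Step 2: a conformal chart.} Let $v$ violate \eqref{claim}. By Steiner symmetrization in $s$ and cap symmetrization in $\omega$, we may assume that $v\ge0$ is even in $s$ and zonal about $e_1$. Parametrize $\Cy$ by $\zeta\in\R^d$ through $e^s\omega=e_1+2(\zeta-e_1)/|\zeta-e_1|^2$. The metric becomes $4\psi^2|d\zeta|^2$, with
\[
\psi^{-2}=|\zeta-e_1|^2\,|\zeta+e_1|^2=1+2|\zeta|^2-4\zeta_1^2+|\zeta|^4,
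\]
and $v$ is even in $\zeta$. For $\lambda>0$, let $\zeta=\lambda x$, $\Psi(x)=\psi(\lambda x)$ and $u=(2\lambda\Psi)^{a_c}v$. By conformal invariance,
\[
\QQ_{\Ll}[v]=\mathcal J[u]:=\frac{\mathcal P[u]^{2/p}}{\mathcal A[u]^\theta\,\mathcal N[u]^\varepsilon},
\]
where
\[
\mathcal P[u]=\int\Psi^{p\varepsilon}|u|^p,\qquad\mathcal N[u]=\int\Psi^2u^2,\qquad\mathcal A[u]=\|\nabla u\|_2^2+4\lambda^2(\Ll-a_c^2)\,\mathcal N[u].
\]
H\"older's inequality gives
\begin{equation}\label{Hol}
\mathcal P[f]^{2/p}\le\|f\|_{2^*}^{2\theta}\,\mathcal N[f]^\varepsilon .
\end{equation}
Since $\Ll>a_c^2$ and $\mathcal J[u]\ge\C{GN}$, the functions $u$ form an optimizing sequence for Sobolev's inequality. They are even, so by (B) we can choose $\lambda$ and a multiple of $v$ such that $u\to U$ in $\dot H^1$. The inversion $\zeta\mapsto\zeta/|\zeta|^2$ is an isometry of $\Cy$, so we may assume that $\lambda\le1$.

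By the inverse function theorem, we can multiply $\lambda$ and $u$ by factors $1+o(1)$ so that $\varphi:=u-Q$ is orthogonal in $\dot H^1$ to $U$ and to $x\cdot\nabla U+a_cU$. Being even, $\varphi$ is also orthogonal to each $\partial_jU$. Thus $\lambda\in(0,2]$, $\rho:=\|\nabla\varphi\|_2\to0$, and the spectral gap inequality of \cite{BE} gives
\begin{equation}\label{gap}
(2^*-1)\,\frac{\int U^{2^*-2}\varphi^2}{\int U^{2^*}}\le\frac d{d+4}\,\frac{\rho^2}{\|\nabla U\|_2^2}\,.
\end{equation}

\medskip\noindent\emph{Step 3: the value of $\mathcal J[Q]$.} Let $\kappa=\frac{2(d-2)}d\big(\av{|x|^2}_2-\av{|x|^2}_p\big)$, which tends to $8/(d-6)$. By \eqref{Lloc} and scaling,
\[
4\,(\Ll-a_c^2)=\frac{\varepsilon\,\kappa\,\|\nabla Q\|_2^2}{\theta\,\|Q\|_2^2}=O(\varepsilon).
\]
Hence $\log(\C{GN}/\mathcal J[Q])=\varepsilon F_\varepsilon(\lambda)$, with
\[
F_\varepsilon(\lambda)=\frac\theta\varepsilon\log\Big(1+\frac\varepsilon\theta\,\kappa\,\lambda^2\av{\Psi^2}_2\Big)+\log\av{\Psi^2}_2-\frac2{p\varepsilon}\log\av{\Psi^{p\varepsilon}}_p .
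\]
Expand $\Psi$ on $\{\lambda|x|\le1/2\}$ and use \eqref{decay} elsewhere. The spherical mean of $2|x|^2-4x_1^2$ is $\frac{2(d-2)}d|x|^2$, so the terms in $\lambda^2$ cancel. We get $F_\varepsilon(\lambda)=b_\varepsilon\lambda^4+O(\lambda^6)$ uniformly in $\varepsilon$, where $b_\varepsilon$ converges to the corresponding coefficient of
\[
F_0(\lambda)=\tfrac2{d-6}\av W_2+\log\av W_2-\av{\log W}_{2^*},\qquad W=4\lambda^2\Psi^2 .
\]
Here the averages refer to $U^2$ and $U^{2^*}$. Also $F_\varepsilon\to F_0$ locally uniformly on $(0,2]$.

Let us compute $F_0$. The metric $W|dx|^2$ is that of the cylinder, with ends at $\pm e_1/\lambda$. The value of $F_0$ is unchanged under isometries of the round metric $(1+|x|^2)^{-2}|dx|^2$. One of them turns $W$ into $|x-Y|^{-2}$, where $1+\eta=(1+\lambda^2)^2/(4\lambda^2)$ and $\eta:=|Y|^2$.

The mean of the logarithm of the chordal distance to a point of $\mathbb S^d$ does not depend on that point. This gives $\av{\log|x-Y|^2}_{2^*}=\log(1+\eta)$.

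Next let $k=d/2-2$. Writing $U^2$ and $|x-Y|^{-2}$ as superpositions of Gaussians, we see that $h:=\av{|x-Y|^{-2}}_2$ is a constant multiple of
\[
\int_0^1\frac{(1-t)^k\,dt}{(1+t\eta)^{k+1}}=\int_0^1\frac{t^k\,dt}{1+t\eta}\,.
\]
The constant is fixed by $\eta h\to1$ as $\eta\to\infty$. With the probability measure $d\nu=k\,t^{k-1}dt$ on $[0,1]$, we thus have
\[
h=\int\frac{t\,d\nu}{1+t\eta},\qquad G:=1-(1+\eta)\,h=\int\frac{(1-t)\,d\nu}{1+t\eta},\qquad F_0=\frac h{k-1}+\log(1-G).
\]
An integration by parts and Chebyshev's integral inequality give
\[
h-(k-1)\,G=\int\frac{(1-t)\,d\nu}{(1+t\eta)^2}\ge G\int\frac{d\nu}{1+t\eta}\ge G\,h .
\]
Hence $F_0\ge\frac G{1-G}+\log(1-G)\ge G^2/2$. Since $G\ge\frac1{(k+1)(1+\eta)}\ge c\lambda^2$, we conclude that, for $\varepsilon$ small,
\begin{equation}\label{gain}
\log\big(\C{GN}/\mathcal J[Q]\big)\ge c\,\varepsilon\,\lambda^4\qquad\forall\,\lambda\in(0,2].
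\end{equation}

\medskip\noindent\emph{Step 4: comparison of $\mathcal J[u]$ with $\mathcal J[Q]$.} From $\mathcal J[u]\ge\C{GN}$ and \eqref{Hol} we get
\[
c\,\mathcal N[u]^{\varepsilon/2}\le\mathcal P[u]^{1/p}\le C+C\rho^\theta\,\mathcal N[\varphi]^{\varepsilon/2}.
\]
As $\mathcal N[\varphi]\le2\,\mathcal N[u]+C$ and $\rho\to0$, $\mathcal N[\varphi]^\varepsilon$ is bounded. So $\mathcal P[\varphi]\le C\rho^{\theta p}=o(\rho^2)$.

Let $r=2d/(d+2)$. Since $d\ge11$, \eqref{decay} gives
\[
\|(\Psi^2-1)\,Q\|_r\le C\lambda^2,\qquad\|(\Psi^{p\varepsilon}-1)\,Q^{p-1}\|_r\le C\varepsilon\lambda^2,
\]
and $\Psi^{p\varepsilon}Q^{p-2}\to U^{2^*-2}$ in $L^{d/2}$. Indeed, outside the balls of radius $1/(2\lambda)$ centered at $\pm e_1/\lambda$, we have $|\Psi^2-1|+|\log\Psi|\le C\lambda^2|x|^2$, and $|x|^2Q$ is bounded in $L^r$. These two balls contribute $O(\lambda^{d/2-13/4})$ to the first norm and $O(\varepsilon\lambda^{d/2-13/4})$ to the second.

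As $2<p\le3$, we have $|Q+\varphi|^p\le Q^p+p\,Q^{p-1}\varphi+\frac{p(p-1)}2Q^{p-2}\varphi^2+|\varphi|^p$. Note also that $\int\nabla Q\cdot\nabla\varphi=o(\rho)$. Dropping the nonnegative terms $\mathcal N[\varphi]$, we obtain
\begin{align*}
\theta\log\frac{\mathcal A[u]}{\mathcal A[Q]}&\ge2\theta\,\frac{\int\nabla Q\cdot\nabla\varphi}{\|\nabla Q\|_2^2}+\frac{\rho^2}{\|\nabla U\|_2^2}-C\varepsilon\lambda^2\rho-o(\rho^2),\\
\varepsilon\log\frac{\mathcal N[u]}{\mathcal N[Q]}&\ge2\varepsilon\,\frac{\int Q\varphi}{\|Q\|_2^2}-C\varepsilon\lambda^2\rho-o(\rho^2),\\
\frac2p\log\frac{\mathcal P[u]}{\mathcal P[Q]}&\le2\,\frac{\int Q^{p-1}\varphi}{\|Q\|_p^p}+(2^*-1)\,\frac{\int U^{2^*-2}\varphi^2}{\int U^{2^*}}+C\varepsilon\lambda^2\rho+o(\rho^2).
\end{align*}
Add the first two lines and subtract the third. The linear terms cancel by the Euler-Lagrange equation of $Q$. By \eqref{gap},
\[
\log\big(\mathcal J[Q]/\mathcal J[u]\big)\ge c\,\rho^2-C\varepsilon\lambda^2\rho\ge-\,C\varepsilon^2\lambda^4 .
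\]
With \eqref{gain}, this gives $\mathcal J[u]<\C{GN}$ for $\varepsilon$ small. This contradiction proves \eqref{claim}.\qed

\section{Concluding remarks and open questions}\label{Sec:end}

By \eqref{D0} and Proposition~\ref{P:key}, every $v\in H^1(\Sn)$ with $\|v\|_2=1$ satisfies
\[
\int_\Sn v^2\log v^2\le\frac n2\log\Big[\frac2{\pi ne}\int_\Sn|\nabla v|^2+|\Sn|^{-2/n}\Big].
\]
The first constant is the Euclidean one and the second is dictated by constant functions, so both are optimal.

The formula $\C{CKN}=\max\{\C{GN},\C{CKN}^*\}$ of Theorem~\ref{T3}~(i) does not extend to all $p$. By \cite{DDFT}, $\C{CKN}>\C{CKN}^*$ if $\Lambda>4n^2/(p+2)^2$. For $d=3$ and $p\ge4\sqrt3-2$, this value is at most $1/3<\Ll<\bar\Lambda$. Hence there is an interval of values of $a$ for which extremal functions exist and none of them is radial.

Together with \cite{DE}, Theorem~\ref{T2} settles the existence problem for \eqref{WLH} for all $d\ge2$, $\gamma\ge d/4$ and $a<a_c$. For \eqref{CKN} our results are not complete. We have not determined $\bar a$ for intermediate values of $p$, and the exponents $p_0$ and $p_1$ are not explicit. Existence at $a=\bar a$ remains undecided when $d\ge5$ and $\theta>3/10$, except in the cases covered by Theorem~\ref{T3}. We do not know whether Theorem~\ref{T3}~(ii) holds for $5\le d\le10$; by Theorem~\ref{T1}~(iii), it fails for $d\le4$.

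\end{document}
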